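\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Entropy and stratification]{Entropy and the stratification of the
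singular set for convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Minkowski estimates and the $k$-rectifiability of
the $k$-th singular strata of stationary points of a convex functional
$\int_\Omega F(x,u,|\na u|^2)\,dx$. The result is due to Sinaei, and to Naber
and Valtorta for harmonic maps. The proof uses no Reifenberg theorem, no
inductive covering and no $\eps$-regularity theorem. They are replaced by one
packing estimate, obtained by differentiating the entropy of a finite sum of
Gaussians. Applied to the strata, this estimate gives the volume bounds. Applied
to a linear image of the strata, it gives Lipschitz graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the singularities of stationary points of the functional
\begin{equation}\label{functional}
E(u)=\int_\Omega F(x,u,|\na u|^2)\,dx,\qquad u\in H^1(\Omega,N),
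\end{equation}
where $\Omega\subset\R^n$ is open and $N$ is a compact Riemannian manifold
without boundary, isometrically embedded in $\R^q$. The integrand $F(x,z,\fp)$
is a $C^2$ function on $\R^n\times\R^q\times[0,\infty)$, subject to the
following conditions from \cite{Sin17}.

\begin{assp}\label{assp}
There are constants $\cB>1$ and $\vartheta>0$ such that
\begin{enumerate}[i.]
\item $\cB^{-1}\le \fp F_{\fp\fp}+\frac{nq}{2}F_\fp\le\cB$,
\item $|F_{x_l}|,\ |F_{z_l}|\le\vartheta\fp$ for all $l$,
\item $F_{\fp\fp}\ge0$,
\item $\int_1^\infty\sup_{x,z}F_{\fp\fp}(x,z,\fp)\ln\fp\,d\fp=\mathfrak C<\infty$.
\end{enumerate}
\end{assp}

By ii, $F(x,z,0)$ is a constant, which we normalize to be zero. A
\emph{stationary $F$-harmonic map} is a critical point of \eqref{functional} for
variations of both the target and the domain. We only need the equation given by
the variations of the domain:
\begin{equation}\label{stationary}
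\int_\Omega\Big(F\diver\zeta+F_{x_l}\zeta^l
-2F_\fp\langle\na_iu,\na_ju\rangle\na_i\zeta^j\Big)dx=0
\qquad\text{for all }\zeta\in C_c^\infty(\Omega,\R^n).
\end{equation}
Here $F$ and its derivatives are evaluated at $(x,u,|\na u|^2)$.

The stratum $\cS^k(u)$ consists of the points where no tangent map is
$(k+1)$-symmetric. Its quantitative versions $\cS^k_{\eps,r}(u)$ and
$\cS^k_\eps(u)$ are recalled in Subsection~\ref{definitions}. The theory began
with harmonic maps, for which $F=\fp$. Schoen and Uhlenbeck \cite{SU82} bounded
the dimension of the singular set of minimizers, and Simon \cite{Sim95} proved
that this set is rectifiable when the target is analytic. Cheeger and Naber
\cite{CN13} bounded the volume of the $r$-neighborhood of $\cS^k_{\eps,r}(u)$ by
$Cr^{n-k-\eta}$ for every $\eta>0$. Naber and Valtorta \cite{NV17} removed the
loss $\eta$ and proved that all the strata are rectifiable. They simplified
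their covering argument in \cite{NV18}, and Sinaei \cite{Sin17} extended that
version to the functional \eqref{functional}.

Our aim is a simpler proof of the main theorem of \cite{Sin17}.

\begin{thm}\label{main}
Let $F$ satisfy Assumption~\ref{assp} and let $u\in H^1(\Omega,N)$ satisfy
\eqref{stationary}. Suppose that $B_3(0)\subset\Omega$ and
$\int_{B_3(0)}|\na u|^2\le\Lambda$. For every $\eps>0$ there is
$C_\eps=C_\eps(n,N,\Lambda,F)$ such that for $0\le k\le n$ and $0<r\le1$,
\begin{align}
\vol\big(B_r(\cS^k_{\eps,r}(u))\cap B_1(0)\big)&\le C_\eps r^{n-k},\label{Mink1}\\
\vol\big(B_r(\cS^k_{\eps}(u))\cap B_1(0)\big)&\le C_\eps r^{n-k}.\label{Mink2}
\end{align}
Moreover $\Hk(\cS^k_\eps(u)\cap B_2(0))\le C_\eps$, and the sets $\cS^k_\eps(u)$
and $\cS^k(u)$ are $k$-rectifiable.
\end{thm}

This is \cite[Theorem 1.2]{Sin17}, where the bound on $\Hk$ is likewise to be
read as an interior bound. The hypothesis there is a bound on a quantity
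$\bar\Theta_u(0,3)$, which is a fixed multiple of $\int_{B_3(0)}F$ plus a
nonnegative term. It implies our hypothesis, since $F$ is comparable to $\fp$ by
\eqref{Fbounds} below. The other results of \cite{Sin17}, on $\eps$-regularity
and on minimizers, are neither used nor reproved here.

The proofs of such theorems known to us follow the scheme of \cite{NV17,NV18};
see also \cite{EE19} and the recent lecture notes \cite{DV26}. The drop of the
energy controls the Jones $\beta$-numbers of measures on the strata.
Reifenberg-type theorems \cite{NV17,Mis18,ENV25} turn this control into packing
bounds and rectifiability (for the latter one can also use \cite{AT15}). These
theorems are substantial in themselves. To apply them one also needs an
induction on scales, quantitative cone splitting, coverings by good and bad
balls, and an induction on the energy.

We replace all of this by Theorem~\ref{packing}, whose idea is as follows. Given
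disjoint balls $B_{r_i}(x_i)$, put the mass $m_i=r_i^k/D$ at $x_i$, where
$D=\sum r_i^k$. The entropy of these masses is
\[
\ln D+k\sum_i m_i\ln(1/r_i).
\]
Gaussian smoothing bounds the same entropy by an integral over the scales. Each
scale contributes at most $k$ plus a mean square distance to a $k$-plane, and
the scales below $r_i$ contribute little. The terms containing $k$ cancel, and a
bound for $\ln D$ remains. The plane can be chosen freely at each point and
scale, so no control of its tilting is needed. The errors are added in the
logarithm, so their sum need only be bounded, not small. Apart from calculus and
basic measure theory, the whole proof uses only Rellich's theorem, Vitali's $5r$
covering lemma and the extension of Lipschitz functions.

Several ingredients come from earlier work. Lemma~\ref{planes} is a pointwise
form of the $L^2$-approximation theorem of \cite{NV17}, and the choice of a good
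scale in Lemma~\ref{inclusion} is as in \cite{CN13}.
Proposition~\ref{monotonicity} is a version of the monotonicity formula of
\cite{Sin17}. The heat flow identities in Lemma~\ref{entropy} are de Bruijn's
identity \cite{Sta59} and the formula behind the concavity of entropy power
\cite{Cos85,Vil00}. Their expression through a conditional covariance is
familiar from estimation theory \cite{GSV05} and stochastic localization
\cite{Eld13}. The closest use of these tools in geometric measure theory that we
know is by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR26}, who
estimate Fisher information and entropy along the heat flow of a measure
satisfying a first-order PDE. Gaussian averages and an anisotropic rescaling
also appear in Pigati's proof of Preiss's theorem \cite{Pig26}. Our last step
ends with the classical cone criterion for Lipschitz graphs
\cite[Chapter 15]{Mat95}. To our knowledge, the entropy proof of the packing
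estimate and the deduction of rectifiability from it by a linear stretching are
new.

The paper is arranged as follows. Section~\ref{sec-monotonicity} derives the two
consequences of \eqref{stationary} that we use. Section~\ref{sec-packing} proves
the packing estimate and does not involve the map $u$.
Section~\ref{sec-stratification} contains the proof of Theorem~\ref{main}. The
heat flow identities are verified in Appendix~\ref{appendix}.

\section{Monotonicity formula}\label{sec-monotonicity}

Let $u$ be as in Theorem~\ref{main}, and write $B_r=B_r(0)$. In this section $C$
depends only on $n$, $N$ and $F$. For $x\in\overline B_2$ and $R>0$ put
\[
W_x(R)=\int_{B_R(x)\cap B_3}|(y-x)\cdot\na u(y)|^2\,dy .
\]

\subsubsection*{Bounds on $F$ and on the error term}
Multiply condition i by $\fp^{nq/2-1}$ and integrate from $0$. Together with
conditions i and iii this gives
\begin{equation}\label{Fbounds}
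\frac{2}{nq\cB}\le F_\fp\le\frac{2\cB}{nq},\qquad 0\le\fp F_{\fp\fp}\le\cB .
\end{equation}
In particular $C^{-1}\fp\le F\le C\fp$. Let $e=\fp F_\fp-F$ and
$\psi(\tau)=\int_\tau^\infty\sup_{x,z}F_{\fp\fp}(x,z,t)\,dt$. Splitting the
integral below at $t=1/r$, we get for $0<r\le1$
\begin{equation}\label{error}
0\le e(x,z,\fp)=\int_0^\fp tF_{\fp\fp}(x,z,t)\,dt\le\frac{\cB}{r}+\fp\,\psi(1/r).
\end{equation}
By Fubini's theorem, condition iv says that
$\int_0^1\psi(1/r)\,\frac{dr}r=\mathfrak C$.

\begin{prop}\label{monotonicity}
There is $\Lambda_0=\Lambda_0(n,N,\Lambda,F)>0$ such that for all
$x\in\overline B_2$ and $0<r\le1$,
\begin{equation}\label{two-bounds}
r^{2-n}\int_{B_r(x)}|\na u|^2\le\Lambda_0,\qquad
\int_0^\infty W_x(R)\,\frac{dR}{R^{n+1}}\le\Lambda_0 .
\end{equation}
\end{prop}

\begin{proof}
The function $\theta(r)=r^{2-n}\int_{B_r(x)}F$ is locally absolutely continuous
on $(0,1]$. Test \eqref{stationary} with $\zeta(y)=\chi(|y-x|)(y-x)$, and let
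$\chi$ tend to the characteristic function of $[0,r]$. For almost every $r$ we
obtain
\[
\theta'(r)=2r^{-n}\int_{\partial B_r(x)}F_\fp\,|(y-x)\cdot\na u|^2
-r^{1-n}\int_{B_r(x)}\big(2e-F_{x_l}(y-x)^l\big).
\]
By \eqref{error} and condition ii, the last term is at most
$\alpha(r)(1+\theta(r))$ in absolute value, where
$\alpha(r)=C(1+\psi(1/r)/r)$ is integrable on $(0,1)$. Hence
\[
\frac{d}{dr}\Big(\exp\Big(\int_0^r\alpha\Big)\,(1+\theta(r))\Big)
\ge 2r^{-n}\int_{\partial B_r(x)}F_\fp\,|(y-x)\cdot\na u|^2 .
\]
Integrating up to $1$ and using $\theta(1)\le C\Lambda$, we find
\[
\sup_{0<r\le1}\theta(r)+\int_{B_1(x)}\frac{|(y-x)\cdot\na u|^2}{|y-x|^n}\,dy
\le C(1+\Lambda).
\]
This gives the first bound. By Fubini's theorem the second integral in
\eqref{two-bounds} equals $\frac1n\int_{B_3}|y-x|^{-n}|(y-x)\cdot\na u|^2dy$,
and the region outside $B_1(x)$ contributes at most $25\Lambda$.
\end{proof}

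\section{Packing estimate}\label{sec-packing}

In this section $0\le k<n$, and $C$ depends only on $n$.

\begin{defn}\label{def-flat}
Let $S\subset\R^n$ and $r_0\ge0$. Suppose that a nondecreasing function
$g_x:(0,\infty)\to[0,\infty)$ is given for each $x\in S$. We call $S$
\emph{$k$-flat down to scale $r_0$ with gauge $g$} if for every $a\in S$ and
every $r\in(0,1]$ with $r\ge r_0$ there is an affine $k$-plane $L_{a,r}$ such
that
\begin{equation}\label{flat}
\dist(x,L_{a,r})^2\le r^{2-n}g_x(r+|x-a|)\qquad\text{for all }x\in S.
\end{equation}
We then write $J(x,\sigma)=\int_0^\sigma g_x(R)\,R^{-n-1}dR$.
\end{defn}

Since $g_x$ is nondecreasing,
\begin{equation}\label{one-scale}
R^{-n}g_x(R)\le2^{n+1}J(x,2R).
\end{equation}

\begin{thm}\label{packing}
Let $S$ be $k$-flat down to scale $r_0$. Let $B_{r_i}(x_i)$ be finitely many
disjoint balls with $x_i\in S$ and $r_i\ge r_0$, whose union has diameter at
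most $d\le1$. If $J(x_i,4d)\le M$ for all $i$, then
\[
\sum_ir_i^k\le e^{C(1+M)}d^k .
\]
\end{thm}

We first prove an inequality for the entropy of finitely many point masses.

\subsection{Entropy inequality}
Let $x_i\in\R^n$ be finitely many distinct points with mutual distances at most
$1$, and let $m_i>0$ satisfy $\sum m_i=1$. Let $Z$ be a standard Gaussian vector
in $\R^n$, and let $\gamma_r(y)=(2\pi r^2)^{-n/2}e^{-|y|^2/2r^2}$ be the density
of $rZ$. Put
\[
f_r(y)=\sum_im_i\gamma_r(y-x_i),\qquad
\mu_i(y)=\frac{m_i\gamma_r(y-x_i)}{f_r(y)} .
\]
The weights $\mu_i(y)$, which also depend on $r$, add up to $1$. Their
barycenter and normalized covariance matrix are
\[
b(y)=\sum_i\mu_i(y)x_i,\qquad
P_r(y)=r^{-2}\sum_i\mu_i(y)\,(x_i-b(y))\otimes(x_i-b(y)).
\]
Finally let $\Phi_r=\max\{0,\tr(2P_r-P_r^2)\}$.

\begin{lem}\label{entropy}
With this notation the following hold.
\begin{enumerate}[a.]
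\item For every $y$, every $r$ and every affine subspace $L\subset\R^n$,
\begin{equation}\label{any-plane}
\Phi_r(y)\le\dim L+2r^{-2}\sum_j\mu_j(y)\dist(x_j,L)^2 .
\end{equation}
\item The entropy of the masses satisfies
\begin{equation}\label{entropy-ineq}
\sum_im_i\ln\frac1{m_i}\le n+1+\sum_im_i\int_0^1\Ex\,\Phi_r(x_i+rZ)\,\frac{dr}r .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For part a, take an orthonormal basis in which each vector is parallel or normal
to $L$. Since $P=P_r(y)$ is symmetric,
$\tr(2P-P^2)\le\sum_l(2P_{ll}-P_{ll}^2)$. A parallel direction contributes at
most $1$, and a normal direction at most $2P_{ll}$. A variance is at most the
second moment about any point. So the sum of the $P_{ll}$ over the normal
directions is at most $r^{-2}\sum_j\mu_j(y)\dist(x_j,L)^2$.

For part b, put
\[
H(r)=-\int f_r\ln f_r-\frac n2\ln(2\pi r^2),\qquad
I(r)=\int f_r|\na\ln f_r|^2=-\int f_r\,\Delta\ln f_r .
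\]
Direct differentiation, carried out in Appendix~\ref{appendix}, gives
\begin{equation}\label{heat}
r^2\na^2\ln f_r=P_r-\Id,\qquad H'=rI-\frac nr,\qquad
I'=-2r\int f_r|\na^2\ln f_r|^2 .
\end{equation}
Since $P_r\ge0$, the first identity shows that $0\le r^2I\le n$. The three
together give
\[
-r\frac{d}{dr}\Big(H-\frac{r^2}2I\Big)=\int\big(n-|\Id-P_r|^2\big)f_r
\le\int\Phi_rf_r=\sum_im_i\,\Ex\,\Phi_r(x_i+rZ).
\]
Hence, for $0<s<1$,
\[
H(s)-\frac n2\le H(1)+\sum_im_i\int_0^1\Ex\,\Phi_r(x_i+rZ)\,\frac{dr}r .
\]
To evaluate the endpoints, write
\[
H(r)=-\sum_im_i\,\Ex\ln\Big(\sum_jm_j
\exp\Big(-\frac12\Big|Z+\frac{x_i-x_j}r\Big|^2\Big)\Big).
\]
For $r=1$ the inner sum is at least $e^{-|Z|^2-1}$, so $H(1)\le n+1$. For every
$r$ it lies between $m_ie^{-|Z|^2/2}$ and $1$, and it tends to the former as
$r\to0$. By dominated convergence, $H(s)\to\sum m_i\ln(1/m_i)+n/2$ as $s\to0$.
\end{proof}

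\subsection{Proof of Theorem~\ref{packing}}
Let $D$ be the largest value of
\[
\sum r_i^k\Big/\Big(\diam\bigcup B_{r_i}(x_i)\Big)^k
\]
over all nonempty subfamilies of the balls. It suffices to prove
$\ln D\le C(1+M)$, so we may assume $D\ge1$. Keep only a subfamily attaining
$D$, and let $d'\le d$ be the diameter of its union. Dilate by $1/d'$. This
preserves \eqref{flat} if the gauge is replaced by $(d')^{-n}g_x(d'R)$. We now
have
\[
\diam\bigcup_iB_{r_i}(x_i)=1,\qquad\sum_ir_i^k=D,\qquad J(x_i,4)\le M,
\]
and the planes $L_{x_j,r}$ exist for all $j$ and all $r\in[\min_ir_i,1]$.

If $j\ne i$, then $r_i,r_j\le|x_j-x_i|$. So for $R\ge r_i$, the balls centered
within distance $R$ of $x_i$ lie in $B_{2R}(x_i)$. By the maximality of $D$ they
satisfy $\sum r_j^k\le D(4R)^k$. Summing over dyadic annuli about $x_i$ gives
\begin{equation}\label{annuli}
\sum_{j\ne i}r_j^k\,|x_j-x_i|^{-2n}\le CD\,r_i^{k-2n}.
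\end{equation}
We apply Lemma~\ref{entropy} with $m_i=r_i^k/D$, and split the $i$-th integral
in \eqref{entropy-ineq} at $r=r_i$.

\subsubsection*{Estimate for $r\ge r_i$}
Fix $r\in[\min_ir_i,1]$. For $y\in\R^n$ let $a(y)$ be the center nearest to $y$,
with ties broken by the index. By \eqref{any-plane} we have
$\Phi_r\le k+2\beta_r$, where
\[
\beta_r(y)=r^{-2}\sum_j\mu_j(y)\dist(x_j,L_{a(y),r})^2 .
\]
Since $\mu_j(y)f_r(y)=m_j\gamma_r(y-x_j)$,
\[
\sum_im_i\,\Ex\,\beta_r(x_i+rZ)=\int\beta_rf_r
=r^{-2}\sum_jm_j\,\Ex\dist\big(x_j,L_{a(x_j+rZ),r}\big)^2 .
\]
The center $a(x_j+rZ)$ is within $r|Z|$ of $x_j+rZ$. Its distance from $x_j$ is
therefore at most $\min\{1,2r|Z|\}$. By \eqref{flat},
\[
\sum_{i:\,r_i\le r}m_i\,\Ex\,\Phi_r(x_i+rZ)\le k\sum_{i:\,r_i\le r}m_i
+2r^{-n}\sum_jm_j\,\Ex\,g_{x_j}\big(\min\{2,(1+2|Z|)r\}\big).
\]
We integrate this against $dr/r$. For fixed $Z$, the substitution
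$R=(1+2|Z|)r$ gives
\[
\int_0^1g_{x_j}\big(\min\{2,(1+2|Z|)r\}\big)\frac{dr}{r^{n+1}}
\le(1+2|Z|)^n\int_0^\infty g_{x_j}(\min\{2,R\})\frac{dR}{R^{n+1}} .
\]
The last integral is at most $2J(x_j,4)\le2M$, because $g_{x_j}$ is
nondecreasing and $\int_2^\infty R^{-n-1}dR\le2\int_2^4R^{-n-1}dR$. As
$\Ex(1+2|Z|)^n\le C$, we conclude that
\begin{equation}\label{large}
\sum_im_i\int_{r_i}^1\Ex\,\Phi_r(x_i+rZ)\,\frac{dr}r
\le k\sum_im_i\ln\frac1{r_i}+CM .
\end{equation}

\subsubsection*{Estimate for $r<r_i$}
Fix $i$, and put $y=x_i+rZ$ and $v_j=(x_j-x_i)/r$. From
$f_r(y)\ge m_i\gamma_r(y-x_i)$ we get
\[
\mu_j(y)\le\frac{m_j}{m_i}\,e^{Z\cdot v_j-|v_j|^2/2}
\le\frac{r_j^k}{r_i^k}\,e^{|Z|^2}e^{-|v_j|^2/4}.
\]
Use \eqref{any-plane} with $L=\{x_i\}$, the inequality
$t^2e^{-t^2/4}\le Ct^{-2n}$, and \eqref{annuli}. With
$s_i=D^{-1/(2n)}r_i\le r_i$, this yields
\[
\Phi_r(y)\le2\sum_{j\ne i}\mu_j(y)|v_j|^2\le Ce^{|Z|^2}D\,(r/r_i)^{2n}
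=Ce^{|Z|^2}(r/s_i)^{2n}.
\]
Taking $L=\R^n$ instead gives $\Phi_r\le n$, and hence
$\Phi_r\le n^{3/4}\Phi_r^{1/4}$. Since $\Ex\,e^{|Z|^2/4}=2^{n/2}$, it follows
that $\Ex\,\Phi_r(x_i+rZ)\le\min\{n,C(r/s_i)^{n/2}\}$. Therefore
\begin{equation}\label{small}
\int_0^{r_i}\Ex\,\Phi_r(x_i+rZ)\,\frac{dr}r\le C+n\ln\frac{r_i}{s_i}
=C+\frac12\ln D .
\end{equation}

\subsubsection*{Conclusion}
The left side of \eqref{entropy-ineq} equals $\ln D+k\sum m_i\ln(1/r_i)$. By
\eqref{large} and \eqref{small},
\[
\ln D\le C+CM+\frac12\ln D ,
\]
which proves the theorem. \qed

\section{Stratification of the singular set}\label{sec-stratification}

We return to the map $u$ of Theorem~\ref{main}. For $k=n$ that theorem is
trivial, so we fix $0\le k<n$.

\subsection{Quantitative singular set}\label{definitions}
Write $u_{x,r}(y)=u(x+ry)$. A \emph{tangent map} at $x$ is a weak $H^1(B_1)$
limit of $u_{x,r_j}$ along a sequence $r_j\to0$.

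\begin{defn}
A map $h\in H^1_{\rm loc}(\R^n,N)$ is \emph{$l$-symmetric} if it is invariant
under the dilations about the origin and under the translations by some
$l$-dimensional linear subspace. We use the same word for its restriction to
$B_1$. A ball $B_r(x)\subset\Omega$ is \emph{$(l,\eps)$-symmetric} if the mean
of $|u_{x,r}-h|^2$ over $B_1$ is at most $\eps$ for some $l$-symmetric $h$.
\end{defn}

\begin{defn}
The strata of $u$ are
\begin{align*}
\cS^k_{\eps,r}(u)&=\{x\in\Omega:\text{no ball $B_s(x)$ with $r\le s<1$ is
$(k+1,\eps)$-symmetric}\},\\
\cS^k_\eps(u)&=\textstyle\bigcap_{r>0}\cS^k_{\eps,r}(u),\\
\cS^k(u)&=\{x\in\Omega:\text{no tangent map at $x$ is $(k+1)$-symmetric}\}.
\end{align*}
\end{defn}

By Rellich's theorem, $\cS^k_\eps(u)\subset\cS^k(u)$. The definition of
$\cS^k(u)$ is printed in \cite{Sin17} with $k$ in place of $k+1$. That gives a
subset of our set, so Theorem~\ref{main} covers both readings. A set is
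\emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it up
to an $\Hk$-null set. We regard $\Hk$ as an outer measure, defined on all sets.

\subsection{Flatness of the strata}
For $x\in\overline B_2$ and $0<r\le1$, let $\lambda(x,r)$ be the $(k+1)$-th
smallest eigenvalue of the quadratic form
\[
Q_{x,r}(v)=r^{2-n}\int_{B_r(x)}|v\cdot\na u|^2,\qquad v\in\R^n .
\]
It is continuous in $x$. For $s\le r$ we have
$Q_{x,r}\ge(s/r)^{n-2}Q_{x,s}$, and so
\begin{equation}\label{compare}
\lambda(x,r)\ge(s/r)^n\lambda(x,s).
\end{equation}
For $\delta>0$ and $t\ge0$ define the compact set
\[
\Sigma_{\delta,t}=\{x\in\overline B_2:\lambda(x,r)\ge\delta
\text{ for all $r\in(0,1]$ with $r\ge t$}\}.
\]
The next two lemmas show that these sets contain the strata and are flat.

\begin{lem}\label{inclusion}
The following inclusions hold.
\begin{enumerate}[a.]
\item For every $\eps>0$ there is $\delta=\delta(n,N,\Lambda,F,\eps)\in(0,1)$
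such that $\cS^k_{\eps,t}(u)\cap B_2\subset\Sigma_{\delta,t/\delta}$ for all
$t>0$. In particular $\cS^k_\eps(u)\cap B_2\subset\Sigma_{\delta,0}$.
\item $\cS^k(u)\cap B_2\subset\bigcup_{j\ge1}\Sigma_{1/j,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts rest on one observation. Suppose that $u_j\in H^1(B_1,N)$ have
Dirichlet energy at most $\Lambda_0$, that $V_j$ are $(k+1)$-dimensional
subspaces, and that
\[
\int_{B_1}\big(|y\cdot\na u_j|^2+|\na_{V_j}u_j|^2\big)\,dy\to0 .
\]
Along a subsequence $V_j\to V$, and $u_j\to h$ weakly in $H^1$ and strongly in
$L^2$. The limit takes values in $N$ and satisfies $y\cdot\na h=0$ and
$\na_Vh=0$. So its homogeneous extension to $\R^n$ is $(k+1)$-symmetric.

We apply this to maps of the form $u_{x,s}$. Their energy is at most $\Lambda_0$
by \eqref{two-bounds}, and
\[
\int_{B_1}|y\cdot\na u_{x,s}|^2=s^{-n}W_x(s),\qquad
\int_{B_1}|v\cdot\na u_{x,s}|^2=Q_{x,s}(v).
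\]

For part a, the observation gives by contradiction a number
$\eta=\eta(n,N,\Lambda_0,\eps)\in(0,1)$ with the following property. If
$s^{-n}W_x(s)\le\eta$ and $\lambda(x,s)\le\eta$, then $B_s(x)$ is
$(k+1,\eps)$-symmetric. Put $\kappa=e^{-2\Lambda_0/\eta}$ and
$\delta=\kappa^n\eta\le\kappa$. Let $x\in\cS^k_{\eps,t}(u)\cap B_2$ and
$t/\delta\le r\le1$. By the second bound in \eqref{two-bounds}, some
$s\in(\kappa r,r)$ satisfies $s^{-n}W_x(s)\le\eta$. Since $t\le s<1$, we must
have $\lambda(x,s)>\eta$. Then $\lambda(x,r)\ge\delta$ by \eqref{compare}.

For part b, let $x\in B_2$ lie in none of the sets $\Sigma_{1/j,0}$. Then
$\lambda(x,r_j)\to0$ for some $r_j\in(0,1]$. By \eqref{compare} this persists if
the $r_j$ are multiplied by factors tending to zero slowly enough, so we may
assume $r_j\to0$. By \eqref{two-bounds} and \eqref{one-scale} with $g=W$, we
also have $r_j^{-n}W_x(r_j)\to0$. The observation now gives a $(k+1)$-symmetric
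tangent map at $x$.
\end{proof}

\begin{lem}\label{planes}
The set $\Sigma_{\delta,t}$ is $k$-flat down to scale $t$ with gauge
$g_x=W_x/\delta$.
\end{lem}

\begin{proof}
Let $a\in\Sigma_{\delta,t}$, and let $r\in(0,1]$ with $r\ge t$. The function
\[
p(x)=\int_{B_r(a)}|(y-x)\cdot\na u(y)|^2\,dy
\]
is a nonnegative polynomial of degree at most two, with quadratic part
$r^{n-2}Q_{a,r}$. It therefore attains its minimum at some $x_*\in\R^n$, and
$p(x)=p(x_*)+r^{n-2}Q_{a,r}(x-x_*)$. Let $L_{a,r}$ be the plane through $x_*$
spanned by orthonormal eigenvectors for the $k$ smallest eigenvalues of
$Q_{a,r}$. For $x\in\overline B_2$ we then have
\[
\delta\,r^{n-2}\dist(x,L_{a,r})^2\le p(x)\le W_x(r+|x-a|),
\]
where the second inequality holds because
$B_r(a)\subset B_{r+|x-a|}(x)\cap B_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{planes} and \eqref{two-bounds}, Theorem~\ref{packing} applies to
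every $\Sigma_{\delta,t}$ with $M=\Lambda_0/\delta$.

\subsubsection*{\bf Proof of the Minkowski estimates}
Let $\delta>0$, $0<t\le s\le1/4$ and $y\in\R^n$. Take a maximal disjoint family
of balls of radius $t$ centered in $\Sigma_{\delta,t}\cap B_s(y)$.
Theorem~\ref{packing} with $d=4s$ bounds their number. Hence
\begin{equation}\label{cover}
\Sigma_{\delta,t}\cap B_s(y)\ \text{ is covered by at most
$C(n,\Lambda_0,\delta)\,(s/t)^k$ balls of radius $2t$.}
\end{equation}
Since $C(n)$ balls of radius $1/4$ cover $\overline B_2$, the same holds for
$t\le1/4<s$ with a larger constant. As
$\Sigma_{\delta,0}\subset\Sigma_{\delta,t}$, letting $t\to0$ gives
\begin{equation}\label{upper}
\Hk(\Sigma_{\delta,0}\cap B_s(y))\le C_1s^k\qquad\text{for all $y\in\R^n$ and $s>0$,}
\end{equation}
where $C_1=C_1(n,\Lambda_0,\delta)$.

Now take $\delta$ from Lemma~\ref{inclusion}a. For $r>\delta/4$ the estimate
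\eqref{Mink1} is trivial. For $r\le\delta/4$ put $t=r/\delta$. Every point of
$B_r(\cS^k_{\eps,r}(u))\cap B_1$ is within $r\le t$ of
$\cS^k_{\eps,r}(u)\cap B_2\subset\Sigma_{\delta,t}$. By \eqref{cover}, these
points are covered by $C(n,\Lambda_0,\delta)\,t^{-k}$ balls of radius $3t$. This
proves \eqref{Mink1}, and \eqref{Mink2} follows because
$\cS^k_\eps(u)\subset\cS^k_{\eps,r}(u)$. The bound on
$\Hk(\cS^k_\eps(u)\cap B_2)$ follows from \eqref{upper}.

\subsubsection*{\bf Proof of rectifiability}
It suffices to prove that $\cS^k(u)\cap B_2$ is rectifiable. Indeed, if
$B_{3\tau}(x_0)\subset\Omega$ and $\tau\le1$, then $u_{x_0,\tau}$ satisfies
\eqref{stationary} for the integrand $\tau^2F(x_0+\tau x,z,\fp/\tau^2)$, which
again satisfies Assumption~\ref{assp}. Countably many of the balls
$B_{2\tau}(x_0)$ cover $\Omega$, and $\cS^k_\eps(u)\subset\cS^k(u)$.

By Lemma~\ref{inclusion}b we need only consider $S=\Sigma_{\delta,0}$ for a
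fixed $\delta>0$. By \eqref{upper} we have $\Hk(S)<\infty$, which settles the
case $k=0$. For $k\ge1$ we prove the following claim.
\begin{quote}
Every $X\subset S$ with $\Hk(X)>0$ meets some Lipschitz graph over a $k$-plane
in a set of positive measure.
\end{quote}
This is enough: choose a countable union $\Gamma$ of such graphs which maximizes
$\Hk(S\cap\Gamma)$, and the claim forces $\Hk(S\setminus\Gamma)=0$.

Let $K\ge8$ be a constant, to be fixed at the end in terms of $n$ and $C_1$. It
is essential that the constants $c_0$, $C_0$ and $c_1$ below do not depend on
$K$.

\subsubsection*{Step 1: a very flat piece}
Put $\eta=2^{-2n-1}K^{-2}$. For each $x\in S$ we have $J(x,\sigma)\to0$ as
$\sigma\to0$. After passing to a subset of positive measure, we may thus assume
that $J(x,\sigma)\le\eta$ for all $x\in X$, with one $\sigma\in(0,1]$.

There is a set $A\subset X$ of diameter $d\in(0,\sigma/20]$ such that
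\begin{equation}\label{mass}
\Hk(A)\ge c_0d^k,\qquad c_0=c_0(n)>0 .
\end{equation}
Indeed, by the definition of Hausdorff measure, $X$ is a countable union of sets
$A_l$ of diameter at most $\sigma/20$ with
$\sum(\diam A_l)^k\le C(n)\Hk(X)\le C(n)\sum\Hk(A_l)$. One of the $A_l$ of
positive diameter must satisfy \eqref{mass}.

If $a,x\in A$ and $|x-a|\le r\le d$, then \eqref{flat} and \eqref{one-scale}
give $\dist(x,L_{a,r})^2\le r^{2-n}g_x(2r)\le2^{2n+1}\eta r^2$. That is,
\begin{equation}\label{very-flat}
\dist(x,L_{a,r})\le r/K .
\end{equation}

\subsubsection*{Step 2: stretching}
Fix $a_0\in A$, and let $V$ be the linear subspace parallel to $L_{a_0,d}$.
Writing $\pi$ for orthogonal projections, put
\[
T=\pi_V+K\pi_{V^\perp}.
\]
By \eqref{very-flat}, $\diam TA\le3d$. Since $|v|\le|Tv|\le K|v|$, the set $TA$
is $k$-flat down to scale $0$, with the planes $TL_{a,r}$ and with the gauge
$K^2g_x$ at the point $Tx$. Moreover $K^2J(x,20d)\le K^2\eta\le1$ for $x\in A$.
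We apply Theorem~\ref{packing} with $M=1$ and with $5d$ in place of $d$. It
shows that every countable disjoint family of balls centered in $TA$, with radii
$\rho_i\le d$, satisfies
\begin{equation}\label{stretched}
\sum_i\rho_i^k\le C_0d^k,\qquad C_0=C_0(n).
\end{equation}

Put $c_1=c_0/(2\cdot5^nC_0)$ and
\[
A(x,r)=\{z\in A:|T(z-x)|\le r\}.
\]
Let $G$ be the set of those $x\in A$ for which
\begin{equation}\label{lower}
\Hk(A(x,r))\ge c_1r^k\qquad\text{for all }0<r\le d .
\end{equation}
For each $x\in A\setminus G$ choose a radius $r_x$ at which \eqref{lower} fails.
Apply Vitali's lemma to the closed balls $\overline B_{r_x/5}(Tx)$. It gives a
countable disjoint subfamily, with centers $Tx_i$, such that the sets
$A(x_i,r_{x_i})$ cover $A\setminus G$. By \eqref{stretched},
\[
\Hk(A\setminus G)\le c_1\sum_ir_{x_i}^k\le5^kc_1C_0d^k\le\tfrac12c_0d^k .
\]
In view of \eqref{mass}, $\Hk(G)>0$.

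\subsubsection*{Step 3: $G$ lies in a Lipschitz graph}
We show that, if $K$ is large enough,
\begin{equation}\label{cone}
|\pi_{V^\perp}(x'-x)|\le\tfrac12|x'-x|\qquad\text{for all }x,x'\in G .
\end{equation}
Suppose that this fails for some $x,x'\in G$, and put $r=|x'-x|\le d$. Then
$\nu\cdot(x'-x)>r/2$ for a unit vector $\nu\in V^\perp$. Let $U$ be the linear
subspace parallel to $L_{x,r}$, and let $\nu'=\pi_U\nu$. By \eqref{very-flat},
every $z\in A$ with $|z-x|\le r$ satisfies
\begin{equation}\label{slab}
|\pi_{U^\perp}(z-x)|\le2r/K,\qquad\text{and hence}\qquad
|(\nu-\nu')\cdot(z-x)|\le2r/K .
\end{equation}
Taking $z=x'$ and using $K\ge8$, we get $|\nu'|\ge1/4$.

Now let $z\in A(x,r)$. The definition of $T$ gives $|z-x|\le r$ and
$|\nu\cdot(z-x)|\le r/K$. So $|\nu'\cdot(z-x)|\le3r/K$ by \eqref{slab}. Together
with the first inequality in \eqref{slab}, this puts $z-x$ within $14r/K$ of the
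$(k-1)$-dimensional subspace $U\cap(\nu')^\perp$. Thus $A(x,r)$ is covered by
$C(n)K^{k-1}$ balls of radius $r/K$, and \eqref{upper} gives
\[
\Hk(A(x,r))\le C(n)\,C_1\,r^k/K .
\]
This contradicts \eqref{lower} once we fix $K>C(n)C_1/c_1$.

By \eqref{cone}, $G$ is the graph of a $1$-Lipschitz map from $\pi_V(G)$ to
$V^\perp$, and this map has a Lipschitz extension to $V$. Since $G\subset X$ and
$\Hk(G)>0$, the claim is proved, and so is Theorem~\ref{main}. \qed

\appendix

\section{Background for the proof of Lemma~\ref{entropy}}\label{appendix}

We verify the classical identities \eqref{heat}; compare \cite{Sta59,Vil00}.
Write $f=f_r$ and $\ell=\ln f$. From the definitions,
\[
r^2\na\ell=b-y,\qquad r^2\na\mu_i=\mu_i\,(x_i-b).
\]
Hence $\na b=P_r$ and $r^2\na^2\ell=P_r-\Id$, which is the first identity.

Locally uniformly in $r>0$, the function $f$ has Gaussian decay in $y$, while
$\ell$ and its derivatives grow at most polynomially. We may therefore
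differentiate under the integral sign and integrate by parts. Since
$\partial_rf=r\Delta f$,
\[
-\frac d{dr}\int f\ell=-r\int(\ell+1)\Delta f=r\int f|\na\ell|^2=rI,
\]
which gives the second identity. Finally,
$\partial_r\ell=r(\Delta\ell+|\na\ell|^2)$ and $f\na\ell=\na f$, so
\begin{align*}
I'&=r\int\Big(|\na\ell|^2\Delta f+2f\,\na\ell\cdot\na\Delta\ell
+2\,\na f\cdot\na|\na\ell|^2\Big)\\
&=r\int f\Big(2\,\na\ell\cdot\na\Delta\ell-\Delta|\na\ell|^2\Big)
=-2r\int f|\na^2\ell|^2 .
\end{align*}

\begin{thebibliography}{DGPR26}

\bibitem[AT15]{AT15}
J.~Azzam and X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of
Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015),
1371--1412.

\bibitem[CN13]{CN13}
J.~Cheeger and A.~Naber, \emph{Quantitative stratification and the regularity of
harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013),
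965--990.

\bibitem[Cos85]{Cos85}
M.~Costa, \emph{A new entropy power inequality}, IEEE Trans. Inform. Theory
\textbf{31} (1985), 751--760.

\bibitem[DGPR26]{DGPR26}
G.~De~Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler, \emph{Scale-invariant
bounds on thin sets for measures satisfying a first-order PDE and the
anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem[DV26]{DV26}
P.~De~Donato and D.~Valtorta, \emph{Reifenberg theorem: generalizations and
applications}, arXiv:2612.21560.

\bibitem[EE19]{EE19}
N.~Edelen and M.~Engelstein, \emph{Quantitative stratification for some
free-boundary problems}, Trans. Amer. Math. Soc. \textbf{371} (2019),
2043--2072.

\bibitem[Eld13]{Eld13}
R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic
localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem[ENV25]{ENV25}
N.~Edelen, A.~Naber and D.~Valtorta, \emph{Quantitative Reifenberg theorem for
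measures}, Math. Z. \textbf{310} (2025), article 45.

\bibitem[GSV05]{GSV05}
D.~Guo, S.~Shamai and S.~Verd\'u, \emph{Mutual information and minimum
mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory \textbf{51}
(2005), 1261--1282.

\bibitem[Mat95]{Mat95}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge
University Press, 1995.

\bibitem[Mi\'s18]{Mis18}
M.~Mi\'skiewicz, \emph{Discrete Reifenberg-type theorem}, Ann. Acad. Sci. Fenn.
Math. \textbf{43} (2018), 3--19.

\bibitem[NV17]{NV17}
A.~Naber and D.~Valtorta, \emph{Rectifiable-Reifenberg and the regularity of
stationary and minimizing harmonic maps}, Ann. of Math. \textbf{185} (2017),
131--227.

\bibitem[NV18]{NV18}
A.~Naber and D.~Valtorta, \emph{Stratification for the singular set of
approximate harmonic maps}, Math. Z. \textbf{290} (2018), 1415--1455.

\bibitem[Pig26]{Pig26}
A.~Pigati, \emph{Gaussian rigidity and width of measures, with an application to
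Preiss's theorem}, arXiv:2610.20385.

\bibitem[Sim95]{Sim95}
L.~Simon, \emph{Rectifiability of the singular set of energy minimizing maps},
Calc. Var. Partial Differential Equations \textbf{3} (1995), 1--65.

\bibitem[Sin17]{Sin17}
Z.~Sinaei, \emph{Convex functional and the stratification of the singular set of
their stationary points}, arXiv:1708.05648.

\bibitem[Sta59]{Sta59}
A.~J. Stam, \emph{Some inequalities satisfied by the quantities of information
of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem[SU82]{SU82}
R.~Schoen and K.~Uhlenbeck, \emph{A regularity theory for harmonic maps},
J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem[Vil00]{Vil00}
C.~Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE
Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

\end{thebibliography}

\end{document}
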